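# Hierarchical Dirichlet mixtures borrow information inconsistently from large groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence between random measures decides how much information a Bayesian nonparametric model shares across groups, and it is usually learned through a hyperprior. We show that this learning can fail for the hierarchical Dirichlet process, and we find the threshold at which it fails. Consider $m$ groups of $n=m^{b+o(1)}$ observations from Gaussian location mixtures in dimension $p\ge2$, generated from any fixed base measure with a bounded density. Then: (i) if $b<2/p$, the posterior of the concentration parameter and the base measure is consistent; (ii) if $b>2/p$ and the top-level concentration is fixed, the posterior overestimates the group-level concentration, and hence the dependence, by a non-vanishing amount; (iii) if $b>2/p$ and the top-level concentration has a gamma prior, the posterior is inconsistent whenever the base measure differs from the prior guess. In particular, the posterior given two observations per group is consistent, while the posterior given all of them is not.

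*Keywords:* Bayesian nonparametrics | Borrowing of information | Hierarchical Dirichlet process | Posterior inconsistency | Random measure.

## 1 Introduction

Related groups of observations are commonly modeled by giving each group a random probability measure and making these measures dependent. The dependence determines how much each group learns from the others. Catalano, Lavenant, Lijoi and Prünster (2024) quantify it a priori, through a Wasserstein index for completely random vectors, and use the index to guide the choice of dependence parameters and of their hyperpriors. Behind such hyperpriors lies the expectation that, with enough data, the posterior will find the right amount of borrowing.

We examine this expectation for the best known dependent prior, the hierarchical Dirichlet process of Teh et al. (2006). With a suitable gamma prior on its concentration parameter it is a normalized completely random vector (Catalano and Del Sole, 2025), so it belongs to the class for which the index was designed. With $m$ groups of size $n$ in dimension $p\ge2$, we prove that the expectation is correct when $n$ is polynomially smaller than $m^{2/p}$ and false when $n$ is a larger power of $m$.

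The proof has three steps.

1. Although the data do not reveal the latent clusters, or *tables*, the posterior of the concentration parameter is governed by the number of tables of weight above roughly $n^{-1/2}$.
2. In dimension at least two, the data locate almost all true atoms above this weight. If the posterior used the right number of tables, it would have to match them nearly one to one.
3. A one-to-one matching needs a new atom of the base measure for every precisely located true atom, and the Dirichlet prior charges a factor of about $1/m$ for each. Imitating one true atom by several shared ones is cheaper by a power of $m$. The posterior therefore creates extra tables and reads them as evidence of stronger dependence.

The closest earlier work is Nguyen (2016); see also the review by Nguyen and Wei (2026). For a known concentration parameter and sparse atomic base measures, Nguyen proved posterior contraction with bounds that become void when $n$ grows quickly relative to $m$. He asked whether the dependence on $n$ in his bounds is necessary. He also left open the case of a nonatomic base measure, noting that a discrete prior might be inappropriate there. With an unknown concentration parameter, our result confirms this suspicion above the threshold and refutes it below. Do et al. (2025) treat finite admixtures, and Catalano, Lavenant and Mascari (2025) study how dependence evolves a posteriori.

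Other inconsistency results include Diaconis and Freedman (1986), Miller and Harrison (2014) on the number of components, and Linero (2026) on Dirichlet processes observed without a kernel. The last step in the proof of (iii), where many distinct values pull the posterior towards the prior guess, is the mechanism known for Pitman–Yor and Gibbs-type priors (James, 2008; De Blasi, Lijoi and Prünster, 2013). To our knowledge, the splitting of atoms in step 3 and the threshold are new.

Section 2 states the main result. Section 3 relates tables to true atoms, Section 4 evaluates the marginal likelihood, and Section 5 draws consequences for borrowing. All proofs are in the Supplementary Material.

## 2 Main result

Let $\Theta=[0,1]^p$ and let $\phi$ be the standard Gaussian density on $\mathbb R^p$. For a probability $Q$ on $\Theta$ put $f_Q(x)=\int\phi(x-\theta)\,dQ(\theta)$. The model is
$$
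G\mid\gamma\sim \mathrm{DP}(\gamma H),\qquad Q_1,\dots,Q_m\mid\alpha,G\overset{\rm iid}\sim \mathrm{DP}(\alpha G),\qquad X_{j,1},\dots,X_{j,n}\mid Q_j\overset{\rm iid}\sim f_{Q_j}. \tag{1}
$$
The prior guess $H$ has a density on $\Theta$ bounded away from $0$ and $\infty$. The concentration $\alpha$ is independent of $(\gamma,G)$ and has a positive continuous prior density $\pi$ on $(0,\infty)$. We consider both usual treatments of $\gamma$:

- **(F)** $\gamma>0$ is fixed;
- **(R)** $\gamma$ has a gamma prior.

The data $X$ are generated by the last two levels of (1), with $(\alpha,G)=(\alpha_0,G_0)$. We write $\Pi$ for the prior, $\Pi(\cdot\mid X)$ for the posterior and $\mathcal W$ for the Wasserstein distance of order one. Limits are in probability as $m\to\infty$.

**Theorem 1.** *Let $p\ge2$ and $\alpha_0>0$, and let $G_0$ have a bounded density on $\Theta$. Suppose that $n\ge2$ and $\log n/\log m\to b\in[0,\infty)$.*

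*(i) If $b<2/p$, then under (F) and (R), for every $\varepsilon>0$,*
$$\Pi\big(|\alpha-\alpha_0|+\mathcal W(G,G_0)>\varepsilon\mid X\big)\to0 .$$

*(ii) If $b>2/p$, then under (F) there is $\varepsilon>0$, depending only on $p$ and $b$, such that*
$$\Pi\big(\alpha>(1+\varepsilon)\alpha_0\mid X\big)\to1 .$$

*(iii) If $b>2/p$ and $G_0\ne H$, then under (R) there is $\varepsilon>0$ such that*
$$\Pi\big(\alpha>(1+\varepsilon)\alpha_0\ \text{ or }\ \mathcal W(G,G_0)>\varepsilon\mid X\big)\to1 .$$

*Remark 1.* The truth is fixed and need not be pathological: in (ii) one may take $G_0=H$ uniform. Since (i) covers $n=2$ for the same truth and prior, the failure is not due to a lack of identifiability or of prior support.

*Remark 2.* The proof of (i) works for every $p\ge1$ and every $G_0$ that is not a point mass, provided $n^{p/2}(\log m)^{p+1}=o(m)$. We make no inconsistency claim for $p=1$, for known $\alpha$, or for $b\in\{2/p,\infty\}$. The constant in (ii) is explicit but not optimized, and we do not identify the limit of the posterior.

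The intuition for the threshold is as follows. A true atom of weight $w$ is located by its group up to an error of about $n^{-1/2}/w$. The base measure can cheaply supply about $m$ shared atoms, at spacing $m^{-1/p}$. When $n^{-1/2}\gg m^{-1/p}$, every true atom has a shared atom within its error. When $n^{-1/2}\ll m^{-1/p}$, a positive fraction do not, and each of these needs either a new atom or several tables.

## 3 Tables and true atoms

In Sections 3 and 4 we assume the hypotheses of Theorem 1 with $b>2/p$. Set
$$
\ell=\log m,\qquad s=n^{-1/2}\ell^{-p},\qquad \Lambda=\log(1/s),\qquad N=\alpha_0m\Lambda\asymp m\ell,\qquad M=\exp(\ell^{2/3}).
$$
Let $a$ be the power of $1/2$ with $m\le a^{-p}<2^pm$. The positive constants $c,C$ do not depend on $m$ and may change from line to line. We write $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$, and "with high probability" means with probability tending to one.

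We use stick-breaking (Sethuraman, 1994) in logarithmic time. Let $x_{j,0}=0$, and let $x_{j,1}<x_{j,2}<\cdots$ be a Poisson process of rate $\alpha$. Then
$$
Q_j=\sum_{k\ge0}y_{j,k}\,\delta_{\theta_{j,k}},\qquad y_{j,k}=e^{-x_{j,k}}-e^{-x_{j,k+1}},\qquad \theta_{j,k}\overset{\rm iid}\sim G .
$$
Each term is a *table*, and it is *retained* if $x_{j,k}\le\Lambda$. The *skeleton* $\mathcal S$ lists the pairs $(x_{j,k},\theta_{j,k})$ of the retained tables in all groups. Let $Q_j^\circ$ be obtained by moving the mass of the other tables to the last retained one. It is determined by $\mathcal S$ and is within total variation $s$ of $Q_j$.

Let $T$ be the number of retained tables, $\hat G$ the empirical measure of their locations, and $D$ the number of distinct locations. Under the prior, conditionally on $\mathcal S$, the variable $\alpha$ is independent of $(\gamma,G)$, and
$$
\alpha\ \text{ has density }\propto\pi(\alpha)\,\alpha^{T-m}e^{-\alpha m\Lambda},\qquad G\mid\gamma\sim\mathrm{DP}(\gamma H+T\hat G). \tag{2}
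$$
Under (R), the conditional density of $\gamma$ is proportional to its prior density times $\gamma^D/(\gamma)_T$, where $(\gamma)_T=\gamma(\gamma+1)\cdots(\gamma+T-1)$ (Antoniak, 1974).

Let $Q_j^0\sim\mathrm{DP}(\alpha_0G_0)$ be the true mixing measures. Events in the parameter space may depend on them. One such event is
$$
\mathcal E=\Big\{\sum_{j=1}^m n\,h^2(f_{Q_j^\circ},f_{Q_j^0})\le m\ell^{p+2}\Big\}.
$$
The next result allows us to use (2) under the posterior.

**Proposition 2.** *Under (F) and (R), $\Pi(\mathcal E\mid X)\to1$. Moreover, if $B$ is determined by $\mathcal S$ and $\Pi(A\mid\mathcal S)\le e^{-cN}$ on $B$, then $\Pi(A\cap B\mid X)\to0$.*

An atom of some $Q_j^0$ is *visible* if its weight exceeds $s$. Let $\mathcal V$ index the visible atoms of all groups. Atom $v$ has weight $w_v$, location $t_v$ and *precision* $\eta_v=s/w_v\in[s,1)$. A table of the same group, with weight $y$ and location $\theta$, *matches* $v$ if
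$$|y-w_v|\le2sM,\qquad |\theta-t_v|\le2\eta_vM .$$
Section SM1 shows that $|\mathcal V|=N+o(N)$. It also defines a class of *regular* atoms, which contains all but $o(N)$ of them.

**Proposition 3.** *Fix $\epsilon>0$. With high probability the following holds at every point of $\mathcal E\cap\{T\le(1+\epsilon)N\}$. There is a set $S$ of regular atoms, matched by distinct retained tables, with $|\mathcal V\setminus S|\le\epsilon N+o(N)$.*

## 4 Evaluation of the marginal likelihood

Define
$$R=\prod_{j,i}\frac{f_{Q_j}(X_{j,i})}{f_{Q_j^0}(X_{j,i})},\qquad Z(A)=\int_AR\,d\Pi ,$$
and let $Z$ be the integral over the whole space, so that $\Pi(A\mid X)=Z(A)/Z$. For $v\in\mathcal V$ put
$$
\kappa_v=\begin{cases}\eta_v^{p+1},&\eta_v\ge a,\\ \eta_v^{p+1}/m,&\eta_v<a,\end{cases}
\qquad\text{and}\qquad \omega=\frac{\min\{1/(p+1),\,bp-2\}}{bp}>0 .
$$
The quantity $\kappa_v$ is the prior price of matching $v$ by a single table.

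**Proposition 4.** *Assume (F). With high probability, uniformly over sets $S$ of regular atoms with $|S|\ge N/2$,*
$$
\Pi\big(\alpha\le2\alpha_0,\ \text{the atoms of }S\text{ are matched by distinct tables}\big)\le e^{o(N\ell)}\prod_{v\in S}\kappa_v .
$$

Splitting beats this price by a factor $m^{1/2}$ on a fraction $\omega$ of the atoms.

**Proposition 5.** *Under (F) and (R), with high probability,*
$$
\log Z\ \ge\ \sum_{v\in\mathcal V}\log\kappa_v+\tfrac12\,\omega N\ell-o(N\ell).
$$
*In particular, $\log Z\ge-Cm\ell^2$ with high probability.*

## 5 Consequences for borrowing

Given $(\alpha,G)$ and $k$ latent draws in a new group, the mean of its mixing measure puts weight $\alpha/(\alpha+k)$ on the shared measure $G$. Under (F), the correlation of $Q_1(A)$ and $Q_2(A)$ given $\alpha$ is $(1+\alpha)/(1+\alpha+\gamma)$. Both quantities increase with $\alpha$, so Theorem 1(ii) says that the posterior borrows too much.

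The completely random vector mentioned in the Introduction is obtained when $\pi$ is a gamma density with shape $\gamma$. The theorem applies to every such prior, whatever index of dependence it has been tuned to.

The error also affects observable quantities. The density of two observations from a new group is
$$
P^{(2)}_{\alpha,G}=\frac1{1+\alpha}\int\phi(\cdot-\theta)^{\otimes2}\,dG(\theta)+\frac{\alpha}{1+\alpha}\,f_G^{\otimes2}. \tag{3}
$$

**Corollary 6.** *In cases (ii) and (iii) of Theorem 1, there is a weak neighborhood of $P^{(2)}_{\alpha_0,G_0}$ whose posterior probability tends to $0$. If only the first two observations of each group are used, its posterior probability tends to $1$.*

---

# Supplementary Material

We prove Section 4 before Section 3, since Proposition 2 uses Proposition 5. Except in the proof of Theorem 1(i), probabilities over the data are conditional on the $Q_j^0$.

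## SM1 Preliminaries

For a signed measure $\mu$ on $\Theta$, let $\|\mu\|_*=\sup\{|\int\psi\,d\mu|:\|\psi\|_{C^2(\Theta)}\le1\}$. Write $\mathcal L_j(Q)=\sum_i\log f_Q(X_{j,i})$. The moment arguments in the next lemma are standard (Ghosal and van der Vaart, 2001; Wu and Yang, 2020).

**Lemma SM1.** *Let $Q,Q'$ be probabilities on $\Theta$, and put $\Delta_\beta=\int\theta^\beta\,d(Q-Q')$.*

*(a) $h^2(f_Q,f_{Q'})\le \mathrm{KL}(f_Q\|f_{Q'})\le C\|Q-Q'\|_*^2$.*

*(b) The mixtures $f_Q$ can be partitioned into $\exp(C\ell^{p+1})$ sets of Hellinger diameter at most $n^{-1/2}$.*

*(c) $|\Delta_\beta|\le2(2^{|\beta|}\beta!)^{1/2}\,h(f_Q,f_{Q'})$.*

*(d) There are random variables $U_j$ with $\mathbb EU_j^2\le C/n$ such that, for all $Q,Q'$ within total variation $s$ of each other,*
$$|\mathcal L_j(Q')-\mathcal L_j(Q)|\le Cns\,\{U_j+h(f_Q,f_{Q_j^0})+s\}.$$

*Proof.* Put $r_Q(x)=f_Q(x)/\phi(x)=\int e^{\theta\cdot x-|\theta|^2/2}dQ(\theta)$. The maximum and minimum of this integrand over $\Theta$ have ratio at most $Ce^{\sqrt p|x|}$. Hence
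$$|f_Q/f_{Q'}-1|\le C(1+|x|^2)e^{\sqrt p|x|}\|Q-Q'\|_*,$$
and (a) follows from $\mathrm{KL}\le\chi^2$.

With $H_\beta$ the Hermite polynomials, $f_Q-f_{Q'}=\phi\sum_\beta\Delta_\beta H_\beta/\beta!$. Thus $h^2\le\|f_Q-f_{Q'}\|_1\le\sum_\beta|\Delta_\beta|/\sqrt{\beta!}$. Rounding the moments of order at most $C\ell$ to multiples of $c/n$ gives (b).

Next, $\Delta_\beta=\int H_\beta(f_Q-f_{Q'})$ and $\int H_\beta^2f_Q\le2^{|\beta|}\beta!$. The Cauchy–Schwarz inequality gives (c).

For (d), consider the Hilbert norm
$$\|\psi\|^2=\sum_{|\beta|\le p}\int|\partial^\beta\psi|^2e^{-4\sqrt p|x|}dx .$$
Sobolev embedding on unit balls gives $|\psi(x)|\le Ce^{2\sqrt p|x|}\|\psi\|$. Let $U_j$ be the dual norm of the difference between the empirical measure of group $j$ and $f_{Q_j^0}$. It is the norm of an average of centered iid Hilbert space vectors, so $\mathbb EU_j^2\le C/n$.

Put $Q_\tau=(1-\tau)Q+\tau Q'$ and $\psi=(r_{Q'}-r_Q)/r_{Q_\tau}$. Since $|\partial^\beta r_{Q_\tau}|\le r_{Q_\tau}$, we have $|\partial^\beta\psi|\le Cse^{\sqrt p|x|}$ for $|\beta|\le p$. Thus $\|\psi\|\le Cs$. Because $\int\psi f_{Q_\tau}=0$,
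$$
\Big|\frac1n\frac{d}{d\tau}\mathcal L_j(Q_\tau)\Big|=\Big|\frac1n\sum_i\psi(X_{j,i})\Big|\le CsU_j+\Big|\int\psi\,(f_{Q_j^0}-f_{Q_\tau})\Big|\le Cs\{U_j+h(f_{Q_j^0},f_{Q_\tau})\}.
$$
By (a), $h(f_Q,f_{Q_\tau})\le Cs$. Integrating over $\tau\in[0,1]$ proves (d). ∎

Parts (a) and (b) of the next lemma are classical (Ghosal and van der Vaart, 2017). Part (c) is the argument of Walker (2004).

**Lemma SM2.** *Let $Y_1,\dots,Y_r$ be independent with densities $g_i^0$. Let $\Pi$ be a prior on positive densities $g_{i,\vartheta}$, and put $Z(A)=\int_A\prod_i(g_{i,\vartheta}/g_i^0)(Y_i)\,d\Pi(\vartheta)$.*

*(a) $\mathbb EZ(A)\le\Pi(A)$.*

*(b) If $\sum_i\mathrm{KL}(g_i^0\|g_{i,\vartheta})\le K$ on $B$, then $\mathbb P\{Z(B)<\Pi(B)e^{-t}\}\le(K+1)/t$ for $t>0$.*

*(c) Suppose the parameter space is partitioned into $\mathcal N$ cells, on each of which every $g_{i,\vartheta}$ has Hellinger diameter at most $\delta$. If $A=\{\sum_ih^2(g_i^0,g_{i,\vartheta})>u\}$, then $\mathbb E\sqrt{Z(A)}\le\mathcal N e^{-u/4+r\delta^2/2}$.*

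*Proof.* Part (a) is Fubini's theorem.

For (b), let $V$ be the average of minus the log-likelihood ratio under $\Pi(\cdot\mid B)$. Jensen's inequality gives $Z(B)\ge\Pi(B)e^{-V}$. Since $\mathbb EV\le K$ and $\mathbb Ee^{-V}\le1$, we have $\mathbb EV_+\le K+1$. Apply Markov's inequality.

For (c), let $A'$ be the intersection of $A$ with one cell. Choose $\vartheta\in A'$ and put $h_i=h(g_i^0,g_{i,\vartheta})$. The ratio $Z(A')/\Pi(A')$ is a product of successive predictive densities divided by the $g_i^0$. Hellinger balls are convex, so the $i$th predictive density is within $\delta$ of $g_{i,\vartheta}$. Its affinity with $g_i^0$ is therefore at most
$$1-\tfrac12(h_i-\delta)_+^2\le e^{-h_i^2/4+\delta^2/2}.$$
Take successive conditional expectations and sum over the cells. ∎

We use three further published facts.

- *Poisson–Dirichlet moments* (Watterson, 1976). The ordered $k$-tuples of distinct table weights in one group have mean measure $\alpha^k(y_1\cdots y_k)^{-1}(1-\sum_iy_i)^{\alpha-1}dy$ on the simplex.
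- *Remez inequality* (Brudnyi and Ganzburg, 1973). If $P$ has degree at most $L$ and $\sup_\Theta|P|=1$, then $\{\theta\in\Theta:|P(\theta)|\le u^L\}$ has volume at most $4pu$.
- *Markov's inequality for polynomials.* For such $P$, $\sup_\Theta|\partial_iP|\le2L^2$.

Let $L=\lceil C_0\ell^{1/p}\rceil$, with $C_0$ a large constant. Call a group *poised* if, for each of its visible atoms $v$, there is a polynomial $P_v$ of degree at most $L$ with $P_v(t_v)=1$, with $P_v(t_u)=0$ at the group's other visible atoms, and with $\sup_\Theta|P_v|\le\ell^{2L}$.

Let $\nu_v$ count the other visible atoms, from all groups, within distance $4\eta_vM$ of $t_v$. Call $v$ *regular* if its group is poised and
$$
\eta_v\le M^{-2},\qquad \eta_v\notin(aM^{-2},a),\qquad \nu_v\le\ell N(\eta_vM)^p .
$$
Since $\ell NM^{-p}/m\to0$, for large $m$ we have
$$
v\text{ regular and }\eta_v<a\quad\Longrightarrow\quad\nu_v=0. \tag{SM1}
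$$

**Lemma SM3.** *The following hold with high probability.*

*(a) Every group has at most $C\ell$ visible atoms, and its other atoms have total weight at most $Cs\ell$.*

*(b) For any given sequence of intervals $I\subset[0,\Lambda]$, the number of $v$ with $\log(1/\eta_v)\in I$ is $\alpha_0m|I|+o(N)$. In particular, $|\mathcal V|=N+o(N)$.*

*(c) The empirical measure of the $t_v$ is within $o(1)$ of $G_0$ in $\mathcal W$.*

*(d) All but $o(N)$ visible atoms are regular.*

*Proof.* A true group has $1+\mathrm{Poisson}(\alpha_0\Lambda)$ retained tables. These include its visible atoms, and the tables that are not retained weigh at most $s$ in total. A Poisson tail bound and a union bound give (a).

The mean measure of the weights is $\alpha_0w^{-1}(1-w)^{\alpha_0-1}dw$. So the count in (b) has mean $\alpha_0m|I|+O(m)$. Its variance is $O(m\ell^2)$, and Chebyshev's inequality applies.

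Given the weights, the $t_v$ are iid from $G_0$, which gives (c).

For (d), condition on weights satisfying (a) and (b). If $C_0$ is large, counting dimensions gives a polynomial of degree at most $L$ and supremum norm one that vanishes at the visible atoms of the group other than $v$. It can be chosen independently of $t_v$. By the Remez inequality and the bounded density of $G_0$, its modulus at $t_v$ is below $\ell^{-2L}$ with probability at most $C\ell^{-2}$. Thus a group fails to be poised with probability $O(1/\ell)$.

The excluded ranges of $\log(1/\eta_v)$ have length $o(\ell)$, so they contain $o(N)$ atoms. Finally, $\mathbb E\nu_v\le CN(\eta_vM)^p$, so the last condition fails with probability $O(1/\ell)$. Markov's inequality gives (d). ∎

From now on we work on the event where these conclusions hold.

## SM2 Proofs of Section 4

**Proof of Proposition 4.** Condition on $\alpha\le2\alpha_0$, and consider a group containing $k\ge1$ atoms of $S$, labeled $1,\dots,k$. A table matching $v$ has weight at least $w_v/2$, in an interval of length $4sM$.

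In the Poisson–Dirichlet formula, bound each $y_v^{-1}$ by $2/w_v$. Integrate $(1-\sum_iy_i)^{\alpha-1}$ over the full range of $y_1$, which gives at most $1/\alpha$. The expected number of tuples of tables with admissible weights is then at most
$$\alpha^{k-1}\frac2{w_1}\prod_{v=2}^k8\eta_vM\le s^{-1}\prod_{v=1}^kC\eta_vM .$$

Let $J_v$ be the ball of radius $2\eta_vM$ around $t_v$. Given $G$, the table locations are iid and independent of the weights. So the probability in the proposition is at most
$$
s^{-m}\prod_{v\in S}(C\eta_vM)\ \cdot\ \mathbb E_\Pi\prod_{v\in S}G(J_v).
$$

The last expectation is the probability that successive draws from the Pólya urn of $\mathrm{DP}(\gamma H)$ fall in the sets $J_v$. Order $S$ by increasing $\eta_v$. At most $\nu_v$ earlier balls meet $J_v$, so the expectation is at most
$$\frac{1}{(\gamma)_{|S|}}\prod_{v\in S}\{\gamma H(J_v)+\nu_v\}.$$

Since $N/2\le|S|\le2N$, we have $(\gamma)_{|S|}\ge m^{|S|}e^{-O(N)}$. Also $s^{-m}=e^{O(N)}$. For regular $v$, the factor $\gamma H(J_v)+\nu_v$ is at most $m^{1+o(1)}\eta_v^p$ if $\eta_v\ge a$. By (SM1), it is at most $m^{o(1)}\eta_v^p$ if $\eta_v<a$. Thus each atom contributes at most $m^{o(1)}\kappa_v$, uniformly. ∎

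**Proof of Proposition 5.** We construct a set of parameters on which every $Q_j$ is close to $Q_j^0$, and bound its prior probability from below. Restrict to $\alpha\in[1,2]$, and under (R) also to $\gamma\in[1,2]$. This costs a constant factor.

Put $\delta=a^{1/(2p+2)}$. Call a visible atom

- *coarse* if $\eta_v\ge a$;
- *intermediate* if $a\delta\le\eta_v<a$ and $t_v$ is at distance at least $2\delta$ from $\partial\Theta$;
- *fine* otherwise.

By Lemma SM3(b) and (c), there are $\omega N+o(N)$ intermediate atoms. Let $I_v$ be the dyadic cube containing $t_v$ with side in $[\eta_v,2\eta_v)$.

*Step 1: the base measure.* Let $\mathcal I$ consist of the $a^{-p}$ dyadic cubes of side $a$, called grid cubes, and the cubes $I_v$ of the fine atoms. Then $|\mathcal I|\le2N$. All these cubes have side at most $a$, and those minimal under inclusion are disjoint.

Write $G=\mu_0/\mu_0(\Theta)$, where $\mu_0$ is a gamma process with shape measure $\gamma H$. Require $\mu_0(I)\in[1/N,2/N]$ for each minimal cube $I$, and require the rest of $\Theta$ to have mass at most one. These events are independent.

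The shape of $\mu_0(I)$ is $\gamma H(I)=O(1/m)$, so the requirement on $I$ has probability at least $cH(I)$. The last requirement has probability at least $c$. The grid cubes together cost $e^{-O(m\ell)}$. The intersection therefore has probability at least
$$
e^{-O(N)}\prod_{v\text{ fine}}\eta_v^p . \tag{SM2}
$$

On this event $G(I)\ge1/(5N)$ for all $I\in\mathcal I$. Consequently $G(B)\ge c|B|/\ell$ for every cube $B\subset\Theta$ that is a union of grid cubes or has side at least $2a$. Fix such a $G$.

*Step 2: imitating one atom.* Write $Q_j=\mu_j/\mu_j(\Theta)$. The jumps $(u,\theta)$ of $\mu_j$ form a Poisson process with Lévy intensity $\alpha u^{-1}e^{-u}du\,dG(\theta)$. For $y\in[0,1]$,
$$
\int_{y+s}^{y+2s}\alpha u^{-1}e^{-u}\,du\ge\frac{cs}{y+s}. \tag{SM3}
$$
To each visible atom we assign a set of configurations of jumps, and we bound its measure under the product of the intensities.

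For a coarse or fine atom, use one jump with $\theta\in I_v$ and $u\in[w_v+s,w_v+2s]$. This jump differs from $w_v\delta_{t_v}$ by at most $Cs$ in $\|\cdot\|_*$. The set has measure at least $c\eta_v^{p+1}/\ell$ if $v$ is coarse, and at least $c\eta_v/N$ if $v$ is fine.

For an intermediate atom, use $p+1$ jumps. Place $\theta_0$ in a fixed grid cube contained in $t_v-[a,3a]^p$. For $1\le i\le p$, place $\theta_i$ in the cube with center $t_v+\delta e_i$ and half-side $\delta/(8p)$.

The matrix with columns $(\theta_i-t_v)/\delta$, $1\le i\le p$, is within $1/8$ of the identity in the $\ell^\infty$ operator norm. So the solution $z$ of
$$\sum_{i=1}^pz_i(\theta_i-t_v)=t_v-\theta_0$$
satisfies $|\delta z-(t_v-\theta_0)|_\infty\le3a/7$. Thus $0<z_i\le4a/\delta$. It follows that $t_v=\sum_{i=0}^p\beta_i\theta_i$ is a convex combination with $\beta_i\le4a/\delta$ for $i\ge1$.

Require $u_i\in[\beta_iw_v+s,\beta_iw_v+2s]$ for $0\le i\le p$. In a Taylor expansion at $t_v$, the linear term with weights $\beta_iw_v$ cancels. Therefore
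$$
\Big\|\sum_iu_i\delta_{\theta_i}-w_v\delta_{t_v}\Big\|_*\le Cs+Cw_v\sum_i\beta_i|\theta_i-t_v|^2\le Cs+Cw_va\delta\le Cs,
$$
where the last step uses $a\delta\le\eta_v$.

Since $\eta_v<a$, the bound (SM3) is at least $c\eta_v$ for $i=0$ and at least $c\eta_v\delta/a$ for $i\ge1$. Integrating first over the sizes and then over the locations, the set has measure at least
$$
\frac{c\eta_v}{N}\Big(\frac{c\delta^p}{\ell}\cdot\frac{\eta_v\delta}{a}\Big)^p
\ge\ell^{-C}\,\frac{\eta_v^{p+1}}{m}\,a^{-p/2}\ge\ell^{-C}\kappa_v\,m^{1/2}. \tag{SM4}
$$

*Step 3: assembling the groups.* Group $j$ has been assigned $k\le C\ell$ jumps, all of size at least $s$. Require that these be exactly the jumps of $\mu_j$ of size at least $s$. By the formula for the density of a finite Poisson process, this has probability at least
$$\frac1{k!}\exp\Big(-\alpha\int_s^\infty u^{-1}e^{-u}du\Big)\ge e^{-C\ell\log\ell}$$
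times the product of the measures found in Step 2. Independently, the smaller jumps have total size at most $s\ell$ with probability at least $1/2$.

On these events, Lemma SM3(a) gives $\|\mu_j-Q_j^0\|_*\le Cs\ell$. Normalizing gives $\|Q_j-Q_j^0\|_*\le Cs\ell$. By Lemma SM1(a), $n\,\mathrm{KL}(f_{Q_j^0}\|f_{Q_j})\le C$.

Now multiply over the groups and include (SM2). Coarse and fine atoms contribute at least $\ell^{-C}\kappa_v$ each, and intermediate atoms contribute (SM4). The remaining factors are at least $e^{-Cm\ell\log\ell}=e^{-o(N\ell)}$. We have thus found a set on which the total Kullback–Leibler divergence is at most $Cm$, and whose log prior probability is at least
$$\sum_v\log\kappa_v+\tfrac12\omega N\ell-o(N\ell).$$
Lemma SM2(b) with $t=N$ proves the first claim. The second follows from $\kappa_v\ge s^{p+1}/m$. ∎

## SM3 Proofs of Section 3

**Proof of Proposition 2.** Take products over the groups of the partition in Lemma SM1(b). Apply Lemma SM2(c) with $r=mn$, $\delta=n^{-1/2}$, $\log\mathcal N\le Cm\ell^{p+1}$ and $u=m\ell^{p+2}/4$. With high probability,
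$$Z\Big(\sum_jn\,h^2(f_{Q_j},f_{Q_j^0})>u\Big)\le e^{-u/4}.$$
By Proposition 5, this is $o(Z)$. Since $h(f_{Q_j},f_{Q_j^\circ})\le Cs$, it follows that $\Pi(\mathcal E\mid X)\to1$.

Let $R^\circ$ be the likelihood ratio with $Q_j^\circ$ in place of $Q_j$. With high probability, $\sum_jU_j\le mn^{-1/2}\ell$. On $\mathcal E$, the Cauchy–Schwarz inequality gives
$$\sum_jh(f_{Q_j^\circ},f_{Q_j^0})\le mn^{-1/2}\ell^{p/2+1}.$$
Lemma SM1(d) then yields $|\log R-\log R^\circ|\le Cm\ell^{1-p/2}\le Cm$ throughout $\mathcal E$. Both $R^\circ$ and $\mathcal E$ are determined by $\mathcal S$. Hence
$$
Z(A\cap B\cap\mathcal E)\le e^{Cm}\int_{B\cap\mathcal E}R^\circ\,\Pi(A\mid\mathcal S)\,d\Pi\le e^{2Cm-cN}Z .
$$
Since $m=o(N)$, the second claim follows. ∎

The next lemma uses a nonnegative polynomial that vanishes on the true atoms. This device is familiar from super-resolution (de Castro and Gamboa, 2012).

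**Lemma SM4.** *Let group $j$ be poised, and let $C_v\subset\Theta$ be the Voronoi cells of its visible atoms. If $h(f_Q,f_{Q_j^0})\le n^{-1/2}\ell^{p+2}$ and $m$ is large, then for each of these atoms*
$$
|Q(C_v)-w_v|\le sM,\qquad \Big|\int_{C_v}(\theta-t_v)\,dQ(\theta)\Big|\le sM .
$$

*Proof.* Write $B$ for any quantity bounded by $\ell^{CL}$. Since $p\ge2$, we have $B=o(M)$.

Let $P$ be a polynomial of degree at most $3L+2$ that is bounded by $B$ on $\Theta$. By Markov's inequality for polynomials, its derivatives on $\Theta$ and its coefficients are bounded by $B$. Lemmas SM1(c) and SM3(a) give
$$
\Big|\int P\,dQ-\sum_vw_vP(t_v)\Big|\le sB. \tag{SM5}
$$

Let $\varrho(\theta)$ be the distance from $\theta$ to the nearest of the $k\le C\ell$ visible atoms of the group. Define
$$
\Psi(\theta)=\Big(1-\sum_vP_v(\theta)\Big)^2+\sum_v|\theta-t_v|^2P_v(\theta)^2 .
$$
This polynomial vanishes at every $t_v$. At each $\theta$, either $|1-\sum_vP_v|\ge1/2$ or some $|P_v|\ge1/(2k)$. Therefore $\Psi\ge\varrho^2/(4pk^2)$, and (SM5) gives $\int\varrho^2dQ\le sB$.

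Now consider $P_v^2(3-2P_v)$. It equals one at $t_v$ and zero at the other atoms, and its gradient vanishes at all of them. Taylor's formula on each cell shows that it differs from $\mathbf 1_{C_v}$ by at most $B\varrho^2$. In the same way, each coordinate of $(\theta-t_v)P_v^2$ differs from that of $(\theta-t_v)\mathbf 1_{C_v}$ by at most $B\varrho^2$. Applying (SM5) to these polynomials proves both bounds. ∎

**Proof of Proposition 3.** On $\mathcal E$, at most $m\ell^{-p-2}$ groups have $h(f_{Q_j^\circ},f_{Q_j^0})>n^{-1/2}\ell^{p+2}$. These groups contain $o(N)$ visible atoms. Discard those atoms and all irregular ones, leaving $N-o(N)$.

Each remaining atom has $w_v\ge sM^2$. Lemma SM4 with $Q=Q_j^\circ$ shows that its cell contains a retained table of its group. If $T\le(1+\epsilon)N$, at most $\epsilon N+o(N)$ of these cells contain more than one. Let $S$ consist of the remaining atoms whose cell contains exactly one.

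For $v\in S$, let that table have location $\theta$ and weight $y^\circ$ in $Q_j^\circ$. The lemma gives $|y^\circ-w_v|\le sM$ and $|\theta-t_v|\le sM/y^\circ\le2\eta_vM$. Its weight in $Q_j$ differs from $y^\circ$ by at most $s$, so it matches $v$. ∎

## SM4 Proofs of Section 2

**Proof of Theorem 1(ii).** We first show that, under both (F) and (R) and for any $\epsilon\in(0,1)$,
$$
\Pi\big(\alpha\le(1+\epsilon)\alpha_0,\ T>(1+2\epsilon)N\mid X\big)\to0. \tag{SM6}
$$
The logarithmic derivative of $\alpha^{T-m}e^{-\alpha m\Lambda}$ is $(T-m)/\alpha-N/\alpha_0$. If $T>(1+2\epsilon)N$, it is at least $cN$ for all $\alpha\le(1+3\epsilon/2)\alpha_0$. The prior gives positive mass to $[(1+5\epsilon/4)\alpha_0,(1+3\epsilon/2)\alpha_0]$. So (2) yields $\Pi(\alpha\le(1+\epsilon)\alpha_0\mid\mathcal S)\le e^{-cN}$, and Proposition 2 proves (SM6).

Now assume (F). Put $\chi=1+(p+1)b/2$, so that $\kappa_v\ge m^{-\chi-o(1)}$ for all $v$. Take
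$$\varepsilon=\frac{\omega}{5\chi},\qquad A=\mathcal E\cap\{\alpha\le2\alpha_0,\ T\le(1+2\varepsilon)N\}.$$
By Proposition 3, at each point of $A$ some set $S$ of regular atoms with $|\mathcal V\setminus S|\le(2\varepsilon+o(1))N$ is matched by distinct tables. There are at most $2^{|\mathcal V|}=e^{O(N)}$ such sets. Proposition 4 therefore gives
$$
\log\Pi(A)\le\sum_{v\in\mathcal V}\log\kappa_v+2\varepsilon\chi N\ell+o(N\ell).
$$
By Lemma SM2(a), $Z(A)\le m\,\Pi(A)$ with high probability. Combining this with Proposition 5,
$$
\Pi(A\mid X)\le\exp\{-(\omega/2-2\varepsilon\chi-o(1))N\ell\}=\exp\{-(\omega/10-o(1))N\ell\}\to0 .
$$
Together with (SM6) and $\Pi(\mathcal E\mid X)\to1$, this proves (ii). ∎

**Proof of Theorem 1(iii).** Put $\rho=1-2/(bp)>0$. Let $\varepsilon\le\rho/8$ be a constant to be chosen, and let $B=\mathcal E\cap\{T\le(1+2\varepsilon)N\}$. By (SM6) and Proposition 2, it suffices to prove that on $B$
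$$
\Pi\big(\mathcal W(G,G_0)\le\varepsilon\mid\mathcal S\big)\le e^{-cN}. \tag{SM7}
$$

Take the set $S$ from Proposition 3. By Lemma SM3(b), it contains at least $(\rho-2\varepsilon-o(1))N$ atoms with $\eta_v<a$. By (SM1), the balls $J_v$ of these atoms are disjoint. Their matching tables thus have distinct locations, and $D\ge\rho N/2$.

Every atom of $S$ is within $2/M$ of its matching table. These tables account for all but $(4\varepsilon+o(1))N$ of the retained ones. Lemma SM3(c) gives
$$\mathcal W(\hat G,G_0)\le C_p\varepsilon+o(1),$$
where $C_p$ depends only on $p$.

Let the gamma prior have shape $k$ and rate $k'$. The logarithmic derivative of the density of $\gamma$ given $\mathcal S$ is at least
$$
\frac{D+k-2}{\gamma}-k'-\log\Big(1+\frac T\gamma\Big)\ \ge\ \frac{\rho}{3x}-k'-\log\Big(1+\frac2x\Big),\qquad x=\frac\gamma N .
$$
There is $x_0>0$, depending only on $\rho$ and $k'$, such that this exceeds one for $x\le3x_0$. Comparing the density on $(0,x_0N]$ with the density on $[2x_0N,3x_0N]$ gives $\Pi(\gamma\le x_0N\mid\mathcal S)\le e^{-x_0N}$.

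Suppose now that $\gamma>x_0N$. Then $\gamma/(\gamma+T)\ge\lambda_0:=x_0/(x_0+2)$. Choose a $1$-Lipschitz function $\psi$ with $\int\psi\,dG_0=0$ and $\int\psi\,dH=\mathcal W(H,G_0)>0$. With $\beta=\gamma H+T\hat G$,
$$
\frac{1}{\gamma+T}\int\psi\,d\beta\ \ge\ \lambda_0\mathcal W(H,G_0)-C_p\varepsilon-o(1)\ \ge\ 2\varepsilon ,
$$
provided $\varepsilon$ is chosen small enough.

By (2), $G$ is the normalization of a gamma process $\mu$ with shape measure $\beta$. The inequality $\mathcal W(G,G_0)\le\varepsilon$ implies $\int(\psi-\varepsilon)\,d\mu\le0$. By Chernoff's bound, for small $u>0$ this has probability at most
$$
\exp\Big(-\int\log\{1+u(\psi-\varepsilon)\}\,d\beta\Big)\le\exp\{-(\gamma+T)(u\varepsilon-Cu^2)\}\le e^{-cN}.
$$
This proves (SM7). ∎

**Proof of Theorem 1(i).** We follow the method of Schwartz (1965). Whole groups are now treated as iid observations, with law $P_{\alpha,G}$.

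The map (3) extends weakly continuously to the compact space $[0,\infty]\times\mathcal P(\Theta)$. Only $(\alpha_0,G_0)$ is mapped to $P^{(2)}_{\alpha_0,G_0}$. Indeed, the marginal $f_G$ determines $G$. The covariance between the two observations is $\mathrm{Cov}(G)/(1+\alpha)$, which then determines $\alpha$.

By compactness, any neighborhood $\mathcal U$ of $(\alpha_0,G_0)$ contains the preimage of a weak neighborhood of $P^{(2)}_{\alpha_0,G_0}$. Hoeffding's inequality, applied to finitely many bounded functions of $(X_{j,1},X_{j,2})$, gives a test of the truth against $\mathcal U^c$ with both errors uniformly at most $e^{-cm}$. By Lemma SM2(b), it remains to find a set of prior probability $e^{-o(m)}$ on which $\mathrm{KL}(P_{\alpha_0,G_0}\|P_{\alpha,G})=o(1)$ uniformly.

Under (R), restrict to $\gamma\in[1,2]$. Partition $\Theta$ into $K=\lceil\sqrt n\,\ell\rceil^p$ equal cubes $I$. Require that $|\alpha-\alpha_0|\le\ell^{-2}$, and that the gamma process defining $G$ satisfies
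$$G_0(I)\le\mu_0(I)\le G_0(I)+\ell^{-2}/K\quad\text{for all }I.$$
The density of $\mu_0(I)$ is at least $c/K$ on $(0,2]$. So these requirements have probability at least $e^{-CK\ell}=e^{-o(m)}$. They imply $G(I)\ge G_0(I)/(1+\ell^{-2})$ for all $I$.

Revealing the partition of a group into tables can only increase the divergence. The partition has likelihood proportional to $\alpha^k/(\alpha)_n$, where the number $k$ of blocks has mean $O(\ell)$. It therefore contributes $O(\ell|\alpha-\alpha_0|)$.

Given the partition, the blocks are independent. By the log-sum inequality and convexity, a block of size $r$ contributes at most
$$
\sum_IG_0(I)\log\frac{G_0(I)}{G(I)}+\frac r2\max_I\operatorname{diam}(I)^2\le\ell^{-2}+\frac{rp}{2n\ell^2}.
$$
Summing over the blocks, the total divergence is $O(1/\ell)$. ∎

## SM5 Proof of Section 5

**Proof of Corollary 6.** The sets on which the posterior concentrates in (ii) and (iii) have compact closures in $[0,\infty]\times\mathcal P(\Theta)$, and these closures exclude $(\alpha_0,G_0)$. By the continuity and identifiability established in the proof of (i), their images under (3) avoid a weak neighborhood of $P^{(2)}_{\alpha_0,G_0}$. The second claim is Theorem 1(i) with $n=2$. ∎

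## References

Antoniak, C. E. (1974). Mixtures of Dirichlet processes with applications to Bayesian nonparametric problems. *Ann. Statist.* 2.

Brudnyi, Yu. A. and Ganzburg, M. I. (1973). On an extremal problem for polynomials in $n$ variables. *Math. USSR Izv.* 7.

Catalano, M. and Del Sole, C. (2025). Hierarchical random measures without tables. arXiv:2505.02653.

Catalano, M., Lavenant, H., Lijoi, A. and Prünster, I. (2024). A Wasserstein index of dependence for random measures. *J. Amer. Statist. Assoc.* 119. arXiv:2109.06646.

Catalano, M., Lavenant, H. and Mascari, F. (2025). Measuring partial exchangeability with reproducing kernel Hilbert spaces. arXiv:2509.20221.

De Blasi, P., Lijoi, A. and Prünster, I. (2013). An asymptotic analysis of a class of discrete nonparametric priors. *Statist. Sinica* 23.

de Castro, Y. and Gamboa, F. (2012). Exact reconstruction using Beurling minimal extrapolation. *J. Math. Anal. Appl.* 395.

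Diaconis, P. and Freedman, D. (1986). On the consistency of Bayes estimates. *Ann. Statist.* 14.

Do, D., Chakraborty, S., Terhorst, J. and Nguyen, X. (2025). Dirichlet moment tensors and the correspondence between admixture and mixture of product models. arXiv:2509.25441.

Ghosal, S. and van der Vaart, A. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29.

Ghosal, S. and van der Vaart, A. (2017). *Fundamentals of Nonparametric Bayesian Inference*. Cambridge University Press.

James, L. F. (2008). Large sample asymptotics for the two-parameter Poisson–Dirichlet process. *IMS Collections* 3.

Linero, A. R. (2026). A simple example of Bayesian nonparametric inconsistency. arXiv:2607.28958.

Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *J. Mach. Learn. Res.* 15.

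Nguyen, X. (2016). Borrowing strength in hierarchical Bayes: posterior concentration of the Dirichlet base measure. *Bernoulli* 22.

Nguyen, X. and Wei, Y. (2026). Optimal transport based theory for latent structured models. arXiv:2601.11465.

Schwartz, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* 4.

Sethuraman, J. (1994). A constructive definition of Dirichlet priors. *Statist. Sinica* 4.

Teh, Y. W., Jordan, M. I., Beal, M. J. and Blei, D. M. (2006). Hierarchical Dirichlet processes. *J. Amer. Statist. Assoc.* 101.

Walker, S. (2004). New approaches to Bayesian consistency. *Ann. Statist.* 32.

Watterson, G. A. (1976). The stationary distribution of the infinitely-many neutral alleles diffusion model. *J. Appl. Probab.* 13.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48.
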